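\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}

\title{The Secretary Problem with Independent Sampling:\\
A Short Proof from the Last Two Records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the secretary problem with $p$-sampling, each of $n$ unknown values is
revealed in advance with probability $p$. The others arrive one by one, and we
try to stop on the largest of them. Correa, Cristi, Feuilloley, Oosterwijk and
Tsigonias-Dimitriadis found the best possible algorithms for every $p$, in both
adversarial and random order.

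We give a short, self-contained proof of both theorems by a single argument. A
winning algorithm has stopped by the last record but not by the record before
it. In each model, one count gives the likelihood ratio between what the
algorithm sees at these two moments. Both optimal guarantees then take the form
$\E(1-\rho)^+$, where $\rho$ is the limiting ratio. The proof needs no conflict
graph, backward induction or linear program. It covers randomized algorithms
that know $n$ and use the numerical values.
\end{abstract}

\section{Introduction}

The classic secretary problem asks us to stop on the largest of $n$ values that
arrive in random order. With no prior information the best guarantee is $1/e$
\cite{L61,D63}. If the values are independent draws from a known continuous
distribution, it rises to $\gamma\approx0.5802$ \cite{GM66,S82}.

Correa et al.\ \cite{CCFOT} interpolate between these cases by revealing a
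random sample of the values beforehand. They determine the optimal guarantee
for every sampling rate, whether the remaining values come in adversarial or in
random order. Their algorithms are simple, but the two proofs of optimality are
long and unrelated. In this paper we derive both from one inequality.

\paragraph{The problem.}
Fix $p\in[0,1)$ and put $q=1-p$. Elements $1,\dots,n$ have unknown values
$\alpha_1>\dots>\alpha_n$. Each element joins the sample $S$ independently with
probability $p$, and otherwise joins the online set $V$. The algorithm receives
the set of sampled values and then sees the online values one at a time. It
wins if it stops on the maximum of $V$. By convention it also wins if $V$ is
empty. In AOS$p$ an adversary chooses the order of arrival, and in ROS$p$ the
order is uniformly random.

The \emph{success probability} for size $n$ is the infimum of the winning
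probability over the adversary's choices. The \emph{success guarantee} is the
infimum of the success probability over $n$. Our upper bounds allow the
algorithm to be randomized, to know $n$ and $p$, and to use the values
themselves rather than just their ranks. For AOS$p$, the positive result holds
even if the adversary chooses the order after seeing $S$, while the negative
result uses an order fixed before the sampling.

We extend the sampling coins to an infinite sequence, and let $R$ be the first
index that is not sampled. Thus
\[
\Prob(R=r)=qp^{r-1}\qquad(r\ge1).
\]
If $R\le n$ then element $R$ is the maximum of $V$, and otherwise $V$ is empty.
We write $z^+=\max\{z,0\}$, and $\E[Z;\mathcal E]$ for the expectation of $Z$
times the indicator of the event $\mathcal E$.

\paragraph{Our results.}
We reprove the two main theorems of \cite{CCFOT}, stated below as
Theorems~\ref{thm:AO} and~\ref{thm:RO}. The statements and the algorithms are
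theirs. Our contribution is the proof.

Call an online element a \emph{record} if it exceeds all earlier online
elements. Let $a$ be the probability that a given algorithm has already
stopped, as a function of what it has seen. The winning probability is at most
the mean of $a$ at the last record minus its mean at the previous record.
Suppose that each observation is $\rho$ times as likely to occur at the
previous record as at the last one, where $\rho$ depends on the observation.
Then the difference of the two means is $\E[(1-\rho)a]$. As $0\le a\le1$, this
is at most $\E(1-\rho)^+$, whatever the algorithm does.

So it only remains to compute $\rho$. In adversarial order it tends to $qR$ as
$n$ grows, and we obtain an explicit $O(n^{-1/2})$ error term for fixed $p$. In
random order it tends to an explicit function of $R$ and of the arrival time of
the maximum. There the same computation also gives the optimal thresholds and
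their guarantee for every $n$.

\paragraph{Further related literature.}
We compare with the arXiv version of \cite{CCFOT}. Its proof for adversarial
order encodes algorithms in a conflict graph of binary words, improves them by
local exchanges until they reach a canonical form, and compares that form with
the optimal algorithm. Randomization and knowledge of $n$ are treated in further
steps. We keep its hard instances, its idea of averaging over the length of an
increasing block, and its operation of inserting a zero into a word. The ratio
$(n-m-b)/(n-m)$ in our Lemma~\ref{lem:AOratio} also appears there. The analysis
of strategies on the graph is replaced by one telescoping sum.

For random order, \cite{CCFOT} proves monotonicity in $n$, optimizes over
threshold sequences, solves the finite problem by backward induction, and passes
to the limit through Riemann sums. We need none of these steps. As Nuti and
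Vondr\'ak \cite{NV23} point out, the version with a fixed sample size had been
solved by Campbell and Samuels \cite{CS81}. D\"utting et al.\ \cite{DLPV21}
solve that version by linear programming duality, and Correa, Cristi, Epstein
and Soto \cite{CCES} use a limiting linear program for general rank-based
rewards.

Writing the winning probability of a \emph{threshold} rule as a difference of
two terms, one for each of the last two records, is not new. It is done in
\cite{CCFOT} and in \cite{NV23}. The latter paper also proves a tight bound of
$1/4$ for a related single-sample problem in adversarial order. The criterion
$\rho\le1$ is the one-step look-ahead rule, familiar from monotone stopping
problems \cite{CRS71,A26} and from Bruss's odds theorem \cite{B00}. What we add
is to apply the two-term bound to an \emph{arbitrary} algorithm and to evaluate
it by an exact change of measure. Finally, the use of Ramsey's theorem to
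discard numerical information goes back to Moran, Snir and Manber \cite{MSM85},
and was applied to sampling models in \cite{KNR20}. We include the short
argument.

\paragraph{Outline of the paper.}
Sections~\ref{sec:AO} and~\ref{sec:RO} state the theorems and lemmas for
adversarial and random order. Sections~\ref{sec:proofAO} and~\ref{sec:proofRO}
contain the remaining proofs. Apart from textbook probability, we use only
Ramsey's theorem and, to recognize the constant $\gamma$, Samuels's formula for
it.

\section{Overview for adversarial order}\label{sec:AO}

The \emph{$k$-max algorithm} stops on the first online value above the $k$-th
largest sample. Throughout, the $k$-th largest sample is $-\infty$ when
$|S|<k$.

\begin{theorem}[\cite{CCFOT}]\label{thm:AO}
For $k=\lfloor1/q\rfloor$, the $k$-max algorithm has success guarantee $kp^kq$
in AOS$p$, and no algorithm has a larger one.
\end{theorem}

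\subsection{The success guarantee of the $k$-max algorithm}

The positive half is the argument of \cite{CCFOT}, with small $n$ included.

\begin{lemma}\label{lem:kmax}
For every $n$, and however the order is chosen, the $k$-max algorithm wins with
probability at least $kp^kq$.
\end{lemma}

\begin{proof}
With probability $kp^kq$, exactly one of the indices $1,\dots,k$ is not sampled
and index $k+1$ is sampled. Suppose this happens. If $n>k$, the threshold is
$\alpha_{k+1}$ and exactly one online value exceeds it. If $n\le k$, then either
$V$ is empty, or $|V|=1$ and the threshold is $-\infty$. The algorithm wins in
each case.
\end{proof}

\subsection{The negative result}

When an online element arrives, list all the values seen so far in decreasing
order, including the samples and the new element. Replace each value by the
label ``sample'' or by its position in the online sequence. We call the
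resulting list the \emph{view}. For fixed $n$ there are finitely many views.

Let $L$ be the last record, that is, the maximum of $V$, and let $L'$ be the
record before it. Let $X$ and $X'$ be the views at $L$ and $L'$. If one of these
records does not exist, every function of its view is taken to be $0$. The next
lemma is all that we need to know about algorithms, in either model.

\begin{lemma}\label{lem:stop}
Fix an algorithm, a size $n$ and $\delta>0$. There are values
$\alpha_1>\dots>\alpha_n$ and a function $a$ from views to $[0,1]$ such that,
for every sample with $V\neq\emptyset$ and every order, the algorithm wins with
probability at most
\[
a(X)-a(X')+\delta.
\]
\end{lemma}

For $1\le m\le n$, let $\sigma_m$ be the order
\[
m,\ m-1,\ \dots,\ 1,\ m+1,\ m+2,\ \dots,\ n,
\]
in which sampled elements are skipped. We call $\{1,\dots,m\}$ the \emph{block},
and write $\E_m$ for expectation under $\sigma_m$. For $m<n$, let $Q_m$ be the
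fraction of the elements $m+1,\dots,n$ that are online.

\begin{lemma}\label{lem:AOratio}
For $1\le m<n$ and every function $f$ of the view,
\[
\E_{m+1}f(X')=\E_m\bigl[RQ_m\,f(X);\ R\le m\bigr].
\]
\end{lemma}

The likelihood ratio is therefore $RQ_m$, which is close to $qR$ when $n-m$ is
large. Its limit gives the right constant, because $1-qr\ge0$ exactly when
$r\le k$, and so
\begin{equation}\label{eq:AOvalue}
\E(1-qR)^+=\sum_{r=1}^k qp^{r-1}(1-qr)
=q\sum_{r=1}^k\bigl(rp^r-(r-1)p^{r-1}\bigr)=kp^kq.
\end{equation}
Averaging over $m$ yields the following bound. Together with
Lemma~\ref{lem:kmax}, it gives Theorem~\ref{thm:AO} on letting $n\to\infty$.

\begin{proposition}\label{prop:AO}
For every $n$, even if the adversary may use only $\sigma_1,\dots,\sigma_n$ and
must choose before the sampling, every algorithm has success probability at most
\[
kp^kq+2\sqrt{\frac{p}{qn}}+\frac1{qn}.
\]
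\end{proposition}

\section{Overview for random order}\label{sec:RO}

As in \cite{CCFOT}, we generate the sample and the order together. Let
$\tau_1,\tau_2,\dots$ be independent and uniform on $[0,1]$. Element $i\le n$
arrives at time $\tau_i$, and it is sampled if $\tau_i<p$. An algorithm may
observe the times. This does not change the problem, since an algorithm that
knows $n$ can generate them itself: it draws $|S|$ uniform times in $[0,p)$ for
the samples, and sorts $n-|S|$ uniform times in $[p,1]$ for the online arrivals.
The time $T=\tau_R$ is uniform on $[p,1]$ and independent of $R$.

For $r\ge1$ and $0<t\le1$, define
\begin{equation}\label{eq:rho}
\rho_r(t)=\sum_{s\ge1}\binom{r+s-1}{s}\frac{(1-t)^s}{s}
=\int_0^{1-t}\frac{(1-z)^{-r}-1}{z}\,dz
=\ln\frac1t+\sum_{j=1}^{r-1}\frac{t^{-j}-1}{j}.
\end{equation}
The second expression comes from the binomial series. The third holds because
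the integrand equals $\sum_{j=1}^r(1-z)^{-j}$. The function $\rho_r$ decreases
continuously and strictly from $\infty$ to $0$, so there is a unique $t_r$ with
$\rho_r(t_r)=1$. For $t<1$ we have $\rho_{r+1}(t)>\rho_r(t)\ge r(1-t)$. Hence
$0<t_1<t_2<\dots<1$ and $t_r\to1$. These are the thresholds of \cite{CCFOT},
and they depend on neither $p$ nor $n$.

The algorithm $ALG_t$ accepts nothing before time $t_1$. During $[t_i,t_{i+1})$
it accepts a record that exceeds the $i$-th largest sample. Define the
\emph{rank} of a record as one plus the number of samples above it. Then $L$ has
rank $R$, and $ALG_t$ stops on the first record whose rank $r$ and time $\tau$
satisfy $\tau\ge t_r$, or equivalently $\rho_r(\tau)\le1$.

\begin{theorem}[\cite{CCFOT}]\label{thm:RO}
For every $p\in[0,1)$, the algorithm $ALG_t$ has success guarantee
\[
v(p)=\E\bigl(1-\rho_R(T)\bigr)^+
=\sum_{r\ge1}p^{r-1}\int_p^1\bigl(1-\rho_r(\tau)\bigr)^+\,d\tau
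\]
in ROS$p$, and no algorithm has a larger one. Moreover, $v(0)=1/e$ and
$v(p)\to\gamma$ as $p\to1$.
\end{theorem}

Again we compute a likelihood ratio. Let $\T=\{\tau_1,\dots,\tau_n\}$ be the
unlabelled set of arrival times. When $R\le n$, let $Y$ be the number of
elements that arrive after $L$, and put
\begin{equation}\label{eq:rhohat}
\hat\rho_n=\sum_{s=1}^{n-R}\frac1s\binom{R+s-1}{s}\frac{(Y)_s}{(n-R)_s},
\qquad\text{where }(y)_s=y(y-1)\cdots(y-s+1).
\end{equation}

\begin{lemma}\label{lem:ROratio}
For every bounded measurable function $f$ of the view and of $\T$,
\[
\E f(X',\T)=\E\bigl[\hat\rho_n\,f(X,\T);\ R\le n\bigr].
\]
\end{lemma}

\begin{lemma}\label{lem:estimate}
We have $\E[\hat\rho_n\mid R,T]\le\rho_R(T)$ on the event $R\le n$, and
$\liminf_{n\to\infty}\hat\rho_n\ge\rho_R(T)$ almost surely.
\end{lemma}

The first inequality shows that $ALG_t$ achieves $v(p)$ for every $n$. The
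second shows that no algorithm does better as $n\to\infty$.

\section{Proof of Theorem~\ref{thm:AO}}\label{sec:proofAO}

\subsection{Preliminaries: Arbitrary algorithms}

We use Ramsey's theorem \cite{R30} in the following form. If the $j$-element
subsets of an infinite set are coloured with finitely many colours, then some
infinite subset has all its $j$-element subsets of the same colour.

\begin{proof}[Proof of Lemma~\ref{lem:stop}]
At an online arrival, the whole past is determined by the set $B$ of values seen
so far and the view $x$. Let $A(B,x)$ be the probability, over the algorithm's
own randomness, that it stops at this arrival or earlier. To win, it must have
stopped by $L$ but not by $L'$. So it wins with probability at most
$A(B,X)-A(B',X')$, where $B$ and $B'$ are the sets of values seen at $L$ and
$L'$.

It remains to remove the dependence on the values. Colour each
$B\subset\mathbb N$ with $1\le|B|\le n$ by the list of integers
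$\lfloor A(B,x)/\delta\rfloor$, where $x$ ranges over the views of length $|B|$.
There are finitely many colours. Applying Ramsey's theorem for $j=1,\dots,n$ in
turn, we get an infinite $M\subseteq\mathbb N$ such that
$a(x)=\delta\lfloor A(B,x)/\delta\rfloor$ is the same for all $B\subset M$ of
the appropriate size. Choose the values in $M$. Then
$a(x)\le A(B,x)\le a(x)+\delta$, and the bound follows.
\end{proof}

\subsection{The likelihood ratio}

\begin{proof}[Proof of Lemma~\ref{lem:AOratio}]
Write $1$ for a sampled element and $0$ for an online one, listing the elements
from largest to smallest. The online elements of the block arrive in increasing
order. So the view at any of them can be identified with the word obtained by
deleting the zeros that have not yet arrived.

Fix $1\le r\le m$, a binary word $u$ of length $m-r$, and $0\le b\le n-m$. Put
$x=1^{r-1}0\,u\,1^b$, and consider two events.
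\begin{itemize}
\item Under $\sigma_m$, we have $R\le m$ and $X=x$. This means that the block
reads $1^{r-1}0\,u$, and that $b$ of the other $n-m$ elements are sampled.
\item Under $\sigma_{m+1}$, we have $X'=x$. This means that the block reads
$1^i\,0\,1^{r-1-i}\,0\,u$ for some $i\in\{0,\dots,r-1\}$, and that $b$ of the
other $n-m-1$ elements are sampled.
\end{itemize}
The second event has $r$ possible blocks, each with one extra zero, and it has
one zero fewer outside the block. Its probability is therefore that of the first
event multiplied by
\[
r\,\binom{n-m-1}{b}\Big/\binom{n-m}{b}=r\,\frac{n-m-b}{n-m}.
\]
On the first event this factor equals $RQ_m$.

As $(r,u,b)$ varies, the first events partition $\{R\le m\}$. The second events
partition the event that $L'$ exists, because the elements outside the block
arrive in decreasing order, so $L'$ exists exactly when the block has at least
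two zeros. Multiply by $f(x)$ and sum.
\end{proof}

\subsection{Averaging over the orders}

\begin{proof}[Proof of Proposition~\ref{prop:AO}]
Take the values and the function $a$ from Lemma~\ref{lem:stop}. Let $W_m$ be the
winning probability under $\sigma_m$, and put
\[
\beta_m=\E_m[a(X);\ R\le m],\qquad \beta'_m=\E_m\,a(X').
\]
The event $R>m$ has probability $p^m$, and on it $L'$ does not exist. Hence
\begin{equation}\label{eq:Wm}
W_m\le p^m+\beta_m-\beta'_m+\delta.
\end{equation}
For $m<n$, Lemma~\ref{lem:AOratio} and $0\le a\le1$ give
\begin{align*}
\beta_m-\beta'_{m+1}
&=\E_m\bigl[(1-RQ_m)\,a(X);\ R\le m\bigr]\\
&\le\E(1-qR)^++\E\bigl[R\,|Q_m-q|;\ R\le m\bigr]
\ \le\ kp^kq+\frac1q\sqrt{\frac{pq}{n-m}}.
\end{align*}
The last step uses \eqref{eq:AOvalue}, the independence of $Q_m$ from the block,
$\E R=1/q$, and the fact that $Q_m$ has mean $q$ and variance $pq/(n-m)$.

Now sum \eqref{eq:Wm} over $m$, pairing $\beta_m$ with $\beta'_{m+1}$. Since
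$\beta'_1=0$, $\beta_n+\sum_{m\ge1}p^m\le1/q$ and
$\sum_{j<n}j^{-1/2}\le2\sqrt n$, we get
\[
\sum_{m=1}^nW_m\le n\,kp^kq+2\sqrt{\frac{pn}{q}}+\frac1q+n\delta.
\]
Some $W_m$ is at most the average, and $\delta>0$ was arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{thm:RO}}\label{sec:proofRO}

\subsection{The likelihood ratio}

\begin{proof}[Proof of Lemma~\ref{lem:ROratio}]
Condition on $\T$. This fixes $|S|$ and leaves the $n!$ arrival orders equally
likely. Fix $j>|S|$ and a relative ranking of the first $j$ arrivals in which
the $j$-th is a record, say of rank $r$. Call the other $y=n-j$ elements
\emph{late}. An arrival order with this beginning is specified by the set of
late elements and the order in which they come. We count two kinds of such
orders.
\begin{itemize}
\item The $j$-th arrival is $L$ exactly when no late element exceeds it, that
is, when all late elements lie in $\{r+1,\dots,n\}$. There are
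$\binom{n-r}{y}\,y!$ such orders.
\item The $j$-th arrival is $L'$ exactly when some number $s\ge1$ of late
elements exceed it and the largest of these $s$ comes first among them. It is
then element $r+s$. So for each $s\le y$ there are
$\binom{r+s-1}{s}\binom{n-r-s}{y-s}\,y!/s$ such orders.
\end{itemize}
Since $\binom{n-r-s}{y-s}\big/\binom{n-r}{y}=(y)_s/(n-r)_s$, the second count,
summed over $s$, is the first count multiplied by \eqref{eq:rhohat} at $R=r$ and
$Y=y$. The view at the $j$-th arrival is the same in all these orders. Multiply
by its $f$-value, sum over $j$ and the relative rankings, and average over $\T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Given $R$ and $T$, the times $\tau_i$ with $i>R$ are independent and uniform,
and $Y$ counts those with $i\le n$ that exceed $T$. So $Y$ is binomial with
parameters $n-R$ and $1-T$. For each fixed $s$, the ratio $(Y)_s/(n-R)_s$ thus
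has conditional mean $(1-T)^s$ when $s\le n-R$. By the strong law of large
numbers, it also tends to $(1-T)^s$ almost surely. Both claims follow by
comparing \eqref{eq:rhohat} with the series in \eqref{eq:rho} term by term, all
terms being nonnegative.
\end{proof}

\subsection{The guarantee and its optimality}

Call a record of rank $r$ \emph{good} if it arrives at time $t_r$ or later. This
is determined by its view and $\T$. From one record to the next, the time
increases and the rank does not, so every record after a good one is good. As
$ALG_t$ stops on the first good record, its winning indicator is
\[
\mathbf 1\{V=\emptyset\}+\mathbf 1\{L\text{ exists and is good}\}
-\mathbf 1\{L'\text{ exists and is good}\}.
\]
By Lemma~\ref{lem:ROratio} and the first part of Lemma~\ref{lem:estimate}, for
every $n$,
\begin{align*}
\Prob(ALG_t\text{ wins})
&=\Prob(R>n)+\E\bigl[1-\hat\rho_n;\ R\le n,\ T\ge t_R\bigr]\\
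&\ge\Prob(R>n)+\E\bigl[(1-\rho_R(T))^+;\ R\le n\bigr]\ \ge\ v(p).
\end{align*}

Now take any algorithm, treating the arrival times as part of its own
randomness. By Lemmas~\ref{lem:stop} and~\ref{lem:ROratio}, its success
probability for size $n$ is at most
\[
p^n+\E\bigl[(1-\hat\rho_n)\,a(X);\ R\le n\bigr]+\delta
\ \le\ p^n+\E\bigl[(1-\hat\rho_n)^+;\ R\le n\bigr]+\delta
\]
for every $\delta>0$. The last integrand lies in $[0,1]$. By Fatou's lemma and
the second part of Lemma~\ref{lem:estimate}, the upper limit of its expectation
as $n\to\infty$ is at most $v(p)$. Hence no success guarantee exceeds $v(p)$.

\subsection{The two extreme sampling rates}

For $p=0$ we have $R=1$, so $v(0)=\int_{1/e}^1(1+\ln\tau)\,d\tau=1/e$.

For $p\to1$, put $H(z)=\int_0^1(e^{zw}-1)\,dw/w$ and define $c$ by $H(c)=1$.
Samuels's formula for the full-information constant \cite{S82} is
\begin{equation}\label{eq:gamma}
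\gamma=e^{-c}+(e^c-1-c)\int_c^\infty\frac{e^{-z}}{z}\,dz.
\end{equation}
Let $Z$ be exponential with mean $1$, and let $U$ be independent of $Z$ and
uniform on $[0,1]$. We may realize $R=\lceil Z/\ln(1/p)\rceil$ and $T=1-qU$.
Then $qR\to Z$, and by \eqref{eq:rho},
\[
\rho_R(T)=\int_0^1\frac{(1-qUw)^{-R}-1}{w}\,dw\ \longrightarrow\ H(ZU).
\]
The limit passes inside the integral because the integrand is a power series in
$w$ with nonnegative coefficients, and so is bounded by its value at $w=1$,
which converges.

Since $zH'(z)=e^z-1$, we have $G(z):=\int_0^z(1-H)=e^z-1-zH(z)$. By bounded
convergence,
\[
\lim_{p\to1}v(p)=\E\bigl(1-H(ZU)\bigr)^+
=\int_0^\infty\frac{e^{-z}}{z}\,G(\min\{z,c\})\,dz.
\]
On $(0,c]$ the integrand is $e^{-z}(H'(z)-H(z))$, the derivative of
$e^{-z}H(z)$, so this range contributes $e^{-c}$. As $G(c)=e^c-1-c$, the range
$z>c$ contributes the second term of \eqref{eq:gamma}. This completes the proof
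of Theorem~\ref{thm:RO}. \qed

\end{document}
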